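\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\xc}{x^\circ}
\newcommand{\fc}{f^\circ}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{assume}{Assumption}
\newtheorem{notation}{Notation}

\title{An Amortized Analysis of Asynchronous Gradient Descent\\ with Memoryless Workers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the step size of asynchronous stochastic gradient descent, and about whether the momentum that asynchrony is known to create can speed the method up.

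In this method $M$ workers compute gradients concurrently, and each gradient is applied as soon as it arrives. For a convex $L$-smooth objective, the known guarantees need a step size $\alpha=O(1/(LM))$. We work in the standard probabilistic model, in which the computation times are independent and exponentially distributed.

For workers of equal speed we find the exact stability threshold. With exact gradients, the expected objective value converges to the minimum for every convex $L$-smooth function if and only if
$$\alpha L~<~\frac{1+\sqrt{1+8M}}{2M}~\sim~\sqrt{2/M}.$$
For condition number $\kappa$, this lowers the number of updates from $O(M\kappa\log\frac1\epsilon)$ to $O((M+\sqrt M\kappa)\log\frac1\epsilon)$, and no constant step size gives a better rate. We also give bounds for noisy gradients. The proof amortizes the cost of each update against the gradients that are still being computed.

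We extend the analysis in two directions. The step size $1/(6L\sqrt M)$ is admissible whatever the speeds of the workers. If the speeds are equal and an adversary can make each read up to $q\le M$ updates old, the threshold is $\Theta(1/(L(\sqrt M+q)))$.
\end{abstract}

\section{Introduction}

Asynchronous stochastic gradient descent (ASGD) is a basic way of spreading an optimization over many processors. Each of $M$ workers reads the current point, computes a possibly noisy gradient there, subtracts $\alpha$ times this gradient from the shared point, and starts again. No worker waits for another. In exchange, a gradient is about $M$ updates old when it is applied.

We ask how large $\alpha$ can be when the objective $f:\rr^d\ra\rr$ is convex and $L$-smooth. Two lines of work suggest very different answers.

The first treats the delays as arbitrary. Its sharpest results, due to Mishchenko et al.~\cite{MBEW} and to Feyzmahdavian and Johansson~\cite{FJ}, use step sizes $O(1/(LM))$. With exact gradients and condition number $\kappa$, they need $O(M\kappa\log\frac1\epsilon)$ updates. This factor of $M$ is unavoidable when every delay is of order $M$~\cite{ASS}, and it cancels the benefit of having $M$ workers.

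The second treats the computation times as independent exponential random variables. Mitliagkas, Zhang, Hadjis and R\'e~\cite{MZHR} showed that the expected update is then a heavy-ball step with momentum $1-1/M$. On a quadratic, this recursion for the mean is stable for all $\alpha L<4M-2$. However, it says nothing about the fluctuations, and so it gives no convergence guarantee. This leaves open where, between $1/M$ and $4M$, the true limit on $\alpha L$ lies, and whether the implicit momentum brings any provable gain. To our knowledge, no convergence theorem for this model goes beyond $\alpha L=O(1/M)$ without an extra hypothesis on the trajectory.

We settle both questions. For workers of equal speed, the limit is the positive root of $Ma^2-a=2$. This holds for every $M$, and for the whole class of smooth convex functions. The number of updates drops to $O((M+\sqrt M\kappa)\log\frac1\epsilon)$. As $M$ updates arrive in the mean time of one gradient computation, the running time drops from $\kappa\log\frac1\epsilon$ to $(1+\kappa/\sqrt M)\log\frac1\epsilon$.

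The order $1/\sqrt M$ does not depend on the workers being alike. We prove that it is admissible for arbitrary speeds, which need not be known. It also survives adversarial delays of up to $\sqrt M$ updates on top of the random ones, and we determine how it degrades beyond that.

The difficulty is that at these step sizes the iterates oscillate. A delayed gradient can differ from the current one by as much as its own length, so it cannot be treated as a small perturbation. Our approach resembles the amortized analysis that Cheung and Cole~\cite{CC} devised for asynchronous coordinate descent. They bound the damage done by out-of-date information by squared step lengths, and they carry an account in the potential function that pays for this damage when it occurs; we use their account for stale reads. Our new observation is that, with memoryless workers, the first-order part of the damage telescopes. Only a second-order part has to be paid for, and it is of relative size $M(\alpha L)^2$.

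\paragraph{Related Work}
The study of asynchronous gradient methods goes back to Tsitsiklis, Bertsekas and Athans~\cite{TBA}. Tight bounds for a fixed delay were given by Arjevani, Shamir and Srebro~\cite{ASS} for quadratics, and the upper bounds were extended to general functions by Stich and Karimireddy~\cite{SK}. The dependence on the maximum delay was replaced by a dependence on $M$, or on the average delay, in~\cite{MBEW,KSJ,FJ}. Methods that batch or discard stale gradients are studied in~\cite{TR,AGK}. Our subject is the method that applies every gradient with the same step size.

In the exponential model, Dutta et al.~\cite{DJGDN} proved linear convergence to a noise floor. They assume that the mean squared error due to staleness is at most the mean squared gradient; we make no such assumption. B\"ackstr\"om, Papatriantafilou and Tsigas~\cite{BPT} adapt the step size to the staleness in order to control the implicit momentum. Continuous-time approximations appear in~\cite{ALY,YCP}. Giladi et al.~\cite{GNHS} found by a linear stability analysis that the step size should be inversely proportional to the delay.

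Besides the account of~\cite{CC} in Section~\ref{sect:stale}, we use three known tools. The virtual iterate of Section~\ref{sect:key} comes from~\cite{Mania,SK,MBEW}. Pairing such an iterate with a multiple of the objective is the usual device for the heavy-ball method~\cite{GFJ}. The monotone kernel of Section~\ref{sect:speeds} plays the role of a Zames--Falb multiplier~\cite{ZF,LRP}.

\paragraph{Organization of This Paper}
Section~\ref{sect:model} gives the model and the theorems, and Section~\ref{sect:key} gives the lemmas they share. Sections~\ref{sect:equal}--\ref{sect:stale} treat equal speeds, arbitrary speeds and stale reads. Section~\ref{sect:lower} proves the lower bounds. The shared lemmas are proved in the appendix.

\section{Model and Main Results}\label{sect:model}

Throughout, $f:\rr^d\ra\rr$ is convex, $\nabla f$ is $L$-Lipschitz, and $f$ has a minimum point $x^*$. We normalize $f(x^*)=0$. When $f$ is $\mu$-strongly convex we write $\kappa=L/\mu$; the only consequence we use is $f(x)\ge\frac\mu2|x-x^*|^2$.

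\paragraph{Update Rule}
The computation times of worker $j$ are independent and exponential with rate $\lambda_j$. Hence the workers $i_0,i_1,\ldots$ that finish successively are independent, with $\Pr[i_t=j]=p_j:=\lambda_j/\sum_k\lambda_k$. Let $y_j^t$ be the vector that worker $j$ will deliver next after time $t$. We start from $x^{-1}=\xc$ and square-integrable vectors $y_j^{-1}$. At time $t=0,1,\ldots$, worker $i_t$ commits its update and reads a point $\hat x^t$:
\begin{equation}\label{eq:rule}
x^t=x^{t-1}-\alpha y_{i_t}^{t-1},\qquad z^t=\nabla f(\hat x^t),\qquad y_{i_t}^t=z^t+\xi^t,\qquad y_j^t=y_j^{t-1}\ \ (j\ne i_t).
\end{equation}
Unless we say otherwise, reads are \emph{fresh}, meaning $\hat x^t=x^t$. Let $\calF_t$ be the history up to and including time $t$.

\begin{assume}
The index $i_t$ is independent of $\calF_{t-1}$. Given $\calF_{t-1}$, $i_t$ and $\hat x^t$, the noise $\xi^t$ has mean zero and second moment at most $\sigma^2$.
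\end{assume}

In the \emph{simultaneous start}, each $y_j^{-1}$ is a stochastic gradient at $\xc$. In the \emph{staggered start}, each $y_j^{-1}$ is zero, so that the workers join one at a time.

\begin{notation}
We write $a=\alpha L$, $\beta=\frac\alpha2(1+Ma)$, $\calR=|\xc-x^*|$, $\fc=f(\xc)$ and $\Phi_t=\E f(x^t)$. Also,
$$a_M=\frac{1+\sqrt{1+8M}}{2M}\le\frac2{\sqrt M},\qquad\theta=\frac{Ma^2-a}2 .$$
For $a>0$, the conditions $a<a_M$ and $\theta<1$ are equivalent.
\end{notation}

\subsection{Results}

Most of our upper bounds take the following standard form. The work lies in constructing the potential $H$.

\begin{theorem}\label{thm:meta}
Let $0\le\rho<1$, $c>0$ and $\nu\ge0$. Suppose that, for all $t\ge 0$, $H_t\ge\Phi_t$ and
$$H_{t+1}\le(1-\rho)H_t-c\,\Phi_t+\nu .$$
Let $\bar x^T$ be the average of $x^0,\ldots,x^{T-1}$ with weights proportional to $(1-\rho)^{-t}$. Then
$$\E f(\bar x^T)\le\frac1c\Big(\min\Big\{\frac1T,\,(1-\rho)^T\Big\}H_0+\nu\Big).$$
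If $\nu=0$, then also $\sum_t\Phi_t\le H_0/c$ and $\Phi_T\le(1-\rho)^TH_0$.
\end{theorem}

Table~\ref{tbl} compares the admissible step sizes.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Setting & Known Result~\cite{MBEW,FJ} & New Result & Can fail if\\ \hline
Equal speeds & $a=O(1/M)$ & $a<a_M$ & $a\ge a_M$\\ \hline
Arbitrary speeds & $a=O(1/M)$ & $a\le1/(6\sqrt M)$ & $a\ge a_M$\\ \hline
Stale reads, $q\le M$ & $a=O(1/M)$ & $a\le\min\{\frac1{4\sqrt M},\frac1{30q}\}$ & $a\ge a_M$ or $a>\frac2{q+1}$\\ \hline
\end{tabular}
\caption{\label{tbl}The Admissible Values of $a=\alpha L$.}
\end{table}

\paragraph{Equal Speeds}
Here $p_j=1/M$ for all $j$.

\begin{theorem}\label{thm:equal}
Suppose that $a<a_M$, and let $\eta=1-\max\{\theta,0\}$. For any start:

\noindent\emph{(i)} Theorem~\ref{thm:meta} applies with $\rho=0$, $c=\eta$ and $\nu=\beta\sigma^2$.

\noindent\emph{(ii)} If $f$ is $\mu$-strongly convex, it applies with $\rho=\eta/(72M+\frac{12}{\alpha\mu})$, $c=\eta/4$ and $\nu=2\beta\sigma^2$.

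\noindent In both parts, $H_0=O\big((\frac1\alpha+ML)\calR^2+\alpha M\sum_j\E|y_j^{-1}|^2\big)$. For the staggered start, $H_0\le\calR^2/(2\alpha)+2M\fc$.
\end{theorem}

\begin{cor}\label{cor:rates}
Let $\sigma=0$.

\noindent\emph{(i)} If $f$ is strongly convex and $\alpha=1/(L\sqrt M)$, then $\Phi_T\le H_0\exp\big(-T/(144M+24\sqrt M\kappa)\big)$.

\noindent\emph{(ii)} Let $f$ be convex. Make $T$ updates with $\alpha=1/(LM)$, and then, from their average, $T$ updates with $\alpha=1/(L\sqrt M)$, using the staggered start both times. The average $\bar x$ of the second run satisfies $\E f(\bar x)=O\big(L\calR^2(\sqrt M/T+M^2/T^2)\big)$.
\end{cor}

The previous bound corresponding to part (ii) is $O(ML\calR^2/T)$.

\paragraph{Arbitrary Speeds}
Here $p_1,\ldots,p_M$ are any positive probabilities.

\begin{theorem}\label{thm:speeds}
Suppose that $a\le1/(6\sqrt M)$ and that the start is staggered. Then
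$$\frac1T\sum_{t=0}^{T-1}\Phi_t~\le~\frac1T\Big(\frac{\calR^2}{2\alpha}+(M+1)\fc\Big)+\Big(\frac\alpha2+9ML\alpha^2\Big)\sigma^2 .$$
\end{theorem}

Choosing $\alpha=\min\{1/(6L\sqrt M),\ \calR/(\sigma\sqrt T),\ (\calR^2/(ML\sigma^2T))^{1/3}\}$ makes the right side
$$O\bigg(\frac{\sqrt ML\calR^2+M\fc}T+\frac{\sigma\calR}{\sqrt T}+\Big(\frac{ML\calR^2}T\Big)^{1/3}\Big(\frac{\sigma\calR}{\sqrt T}\Big)^{2/3}\bigg).$$
Up to a constant, this never exceeds the bound $O(ML\calR^2/T+\sigma\calR/\sqrt T)$ of~\cite{MBEW}. If $\sigma=0$ and $f$ is strongly convex, then $\calR^2\le2\fc/\mu$. With $a=1/(6\sqrt M)$, a staggered restart from the average every $\lceil2(M+1)+12\sqrt M\kappa\rceil$ updates therefore halves the expected error each time.

\paragraph{Stale Reads}
We return to equal speeds, and add a delay that is not memoryless.

\begin{assume}\label{assume:q}
The point read at time $t$ is $\hat x^t=x^{t-d_t}$, where $0\le d_t\le\min\{q,t\}$ is chosen by an adversary who knows $\calF_{t-1}$ and $i_t$.
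\end{assume}

\begin{theorem}\label{thm:stale}
Suppose that Assumption~\ref{assume:q} holds with $1\le q\le M$, and that $a\le\min\{\frac1{4\sqrt M},\frac1{30q}\}$. Then Theorem~\ref{thm:meta} applies with $c=\frac12$, $\nu=11\beta\sigma^2$ and $\rho=0$. If $f$ is $\mu$-strongly convex, one may take $\rho=1/(60M+\frac4{\alpha\mu})$. The bounds on $H_0$ are those of Theorem~\ref{thm:equal}.
\end{theorem}

\paragraph{Lower Bounds}
The threshold $a_M$ is exact. The rate in Corollary~\ref{cor:rates}(i) and the step size in Theorem~\ref{thm:stale} are optimal up to constants.

\begin{theorem}\label{thm:lower}
Let the speeds be equal, let $\sigma=0$, and let $\xc$ have no zero coordinate.

\noindent\emph{(i)} Let $f(x)=\frac L2x^2$, with the simultaneous or the staggered start. If $a\ge a_M$, then $\Phi_t$ does not tend to $0$. If $a>a_M$, then $\Phi_t$ is unbounded.

\noindent\emph{(ii)} Let $f(x)=\frac12(Lx_1^2+\mu x_2^2)$, with the staggered start. For every $\alpha>0$,
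$$\limsup_{t\to\infty}\Phi_t^{1/t}\ge1-\min\Big\{\frac2M,\,\frac{16}{\sqrt M\kappa}\Big\}.$$

\noindent\emph{(iii)} Let $f(x)=\frac L2x^2$, with the staggered start and $d_t=\min\{q,t\}$, where $q\ge1$. If $a>2/(q+1)$, then $\Phi_t$ is unbounded.
\end{theorem}

\section{Key Ideas}\label{sect:key}

\subsection{Technical Overview}

Define
$$U^t=\sum_jy_j^t,\qquad u^t=U^t-y_{i_t}^t,\qquad g^t=\sum_jp_jy_j^t,\qquad w^t=x^t-\alpha u^t .$$
Thus $U^t$ is the sum of the outstanding gradients, and $-\alpha g^t$ is the expected next move. The \emph{virtual iterate} $w^t$ is where $x^t$ would end up if the other $M-1$ workers committed at once. By \eqref{eq:rule},
$$w^{t+1}=x^t-\alpha U^t=w^t-\alpha(z^t+\xi^t).$$

The virtual iterate makes the progress of ordinary gradient descent, except for an error term $\alpha\ip{z^t}{U^t}$. Bounding this term in absolute value costs about $\alpha M|z^t|^2$, which leads to $a=O(1/M)$. For equal speeds, however, $U^t=Mg^t$. The error is then $M$ times the expected decrease of $f$ in the next update, plus a multiple of the squared length of that update. The decreases telescope. The squared lengths are amortized: each gradient deposits its squared length when it is started, and withdraws it when it is applied.

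\subsection{Technical Approach}

We track the following expectations:
\begin{align*}
Q_t&=\tfrac1{2\alpha}\E|w^t-x^*|^2,& K_t&=\tfrac\alpha2\E|u^t|^2,& B_t&=\E\textstyle\sum_{j\ne i_t}|y_j^t|^2,\\
C_t&=\E\ip{z^t}{x^t-x^*},& I_t&=\E\ip{z^t}{U^t},& S_t&=\E\textstyle\sum_jp_j|y_j^t|^2,\\
Z_t&=\E|z^t|^2,& \G_t&=\E|g^t|^2,& D_t&=\E|x^t-\hat x^t|^2,
\end{align*}
and $\sigma_t^2=\E|\xi^t|^2\le\sigma^2$. Here $C_t$ is the desired progress, $\alpha I_t$ is the error, $\alpha^2S_t$ is the mean squared length of the next move, and $B_t$ is the account.

\begin{lemma}\label{lem:id}
For all speeds,
\begin{align}
Q_{t+1}-Q_t&=-C_t+\alpha I_t-\tfrac\alpha2Z_t+\tfrac\alpha2\sigma_t^2,\label{eq:Q}\\
B_{t+1}-B_t&=Z_t+\sigma_t^2-S_t.\label{eq:B}
\end{align}
For equal speeds,
\begin{equation}\label{eq:K}
K_{t+1}-K_t=-\alpha M\G_t+\alpha I_t-\tfrac\alpha2Z_t+\tfrac\alpha2\sigma_t^2+\tfrac\alpha2S_t .
\end{equation}
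\end{lemma}

\begin{lemma}\label{lem:C}
$C_t\ge\Phi_t+\frac1{2L}Z_t-\frac L2D_t$. For fresh reads, $Z_t\le2L\Phi_t$, and hence $C_t\ge Z_t/L$.
\end{lemma}

\begin{lemma}\label{lem:window}
For $0\le s\le t$,
$$\alpha\,\E\Big\langle\nabla f(x^t),\ \sum_{r=s}^tg^r\Big\rangle~\le~\sum_{r=s}^t\Big(\Phi_r-\Phi_{r+1}+\frac{L\alpha^2}2S_r\Big).$$
If $s=t$ and $f(x)=\frac L2|x|^2$, equality holds.
\end{lemma}

\begin{lemma}\label{lem:size}
For equal speeds, let $Y_t=\alpha M\G_t+\beta S_t$. Then $K_t\le2MY_t$ and $\beta B_t\le MY_t$. If $f$ is $\mu$-strongly convex, then $Q_t\le\frac2{\alpha\mu}\Phi_t+2K_t$.
\end{lemma}

For equal speeds, put $E_t=\alpha M\,\E\ip{z^t-\nabla f(x^t)}{g^t}$, which vanishes for fresh reads. Lemma~\ref{lem:window} with $s=t$ gives $\alpha I_t\le M(\Phi_t-\Phi_{t+1})+\frac{Ma\alpha}2S_t+E_t$. Substituting in \eqref{eq:Q} and \eqref{eq:K}, we obtain
\begin{align}
Q_{t+1}+M\Phi_{t+1}&\le Q_t+M\Phi_t-C_t-\tfrac\alpha2Z_t+\tfrac{Ma\alpha}2S_t+\tfrac\alpha2\sigma^2+E_t,\label{eq:main}\\
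K_{t+1}+M\Phi_{t+1}&\le K_t+M\Phi_t-\alpha M\G_t+\beta S_t+\tfrac\alpha2\sigma^2+E_t.\label{eq:energy}
\end{align}

\section{ASGD with Equal Speeds}\label{sect:equal}

We prove Theorem~\ref{thm:equal} and Corollary~\ref{cor:rates}. Reads are fresh, so $E_t=D_t=0$.

\paragraph{Convex Functions.}
Let
\begin{equation}\label{eq:H}
H_t=Q_t+M\Phi_t+\tfrac{Ma\alpha}2B_t .
\end{equation}
When we add $\frac{Ma\alpha}2$ times \eqref{eq:B} to \eqref{eq:main}, the terms in $S_t$ cancel. Since $\frac\alpha2(Ma-1)=\theta/L$,
\begin{equation}\label{eq:drop}
H_{t+1}\le H_t-C_t+\frac\theta LZ_t+\beta\sigma^2 .
\end{equation}
By Lemma~\ref{lem:C}, $C_t-\frac\theta LZ_t\ge\eta C_t\ge\eta\Phi_t$. This proves part (i).

\paragraph{Strongly Convex Functions.}
For a linear rate, the decrease must dominate every term of the potential. Let $\varepsilon=\eta/12$ and
$$H'_t=H_t+\varepsilon\,(K_t+M\Phi_t+2\beta B_t).$$
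We have $\beta L=\theta+a<3$, so $2\beta Z_t\le6C_t$. By \eqref{eq:energy} and \eqref{eq:B}, the expression in parentheses grows by at most $-Y_t+6C_t+3\beta\sigma^2$ in one step. Together with \eqref{eq:drop}, this gives
\begin{equation}\label{eq:drop2}
H'_{t+1}\le H'_t-\varepsilon\,(6\Phi_t+Y_t)+2\beta\sigma^2 .
\end{equation}
So far only convexity has been used. If $f$ is $\mu$-strongly convex, Lemma~\ref{lem:size} gives
$$H'_t\le\Big(\frac2{\alpha\mu}+2M\Big)\Phi_t+(5+4\varepsilon)MY_t\le\Big(6M+\frac1{\alpha\mu}\Big)(3\Phi_t+Y_t).$$
Hence $\rho H'_t\le\varepsilon(3\Phi_t+Y_t)$, and \eqref{eq:drop2} becomes $H'_{t+1}\le(1-\rho)H'_t-\frac\eta4\Phi_t+2\beta\sigma^2$. This proves part (ii).

\paragraph{The Initial Potential.}
For the staggered start, $w^0=x^0=\xc$ and $K_0=B_0=0$, which gives the stated bound. In general, let $V=\sum_j\E|y_j^{-1}|^2$. Then $Q_0\le\calR^2/\alpha+\alpha MV$, $\Phi_0\le L\calR^2+L\alpha^2V$, $K_0\le\frac\alpha2MV$ and $B_0\le V$. The general bound follows because $a<2$.

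\paragraph{Proof of Corollary~\ref{cor:rates}.}
If $a=1/\sqrt M$, then $\eta\ge\frac12$, and part (i) follows.

In the first run of part (ii), $\eta=1$. As $\fc\le\frac L2\calR^2$, we have $H_0\le H_0'\le\frac32\calR^2/\alpha$. So the average of this run has expected value at most $\frac32ML\calR^2/T$. By \eqref{eq:drop2},
$$\E|x^t-x^*|^2\le4\alpha(Q_t+K_t)\le48\alpha H'_t\le48\alpha H'_0\le72\calR^2,$$
and by convexity the same bound holds for the average. Now apply Theorem~\ref{thm:equal}(i) to the second run, conditionally on its starting point. \qed

\section{ASGD with Arbitrary Speeds}\label{sect:speeds}

When the speeds differ, $U^t$ is no longer a multiple of $g^t$. We will write it as $\sum_\tau k_\tau g^{t-\tau}$ plus a remainder, where the kernel $k$ is non-increasing and has total mass $M$. Lemma~\ref{lem:window} handles the sum, and the remainder turns out to be of order $\sqrt M$ rather than $M$.

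\subsection{The Kernel}

\begin{lemma}\label{lem:kernel}
Let $p=(p_1,\ldots,p_M)$ and $P=\mathrm{diag}(p)$. There are numbers $k_0\ge k_1\ge\cdots\ge0$ with sum $M$, and vectors $b(0),b(1),\ldots\in\rr^M$, such that
\begin{gather}
b(0)=\one-k_0p,\qquad b(\tau+1)=(I-P)b(\tau)-k_{\tau+1}p,\qquad\sum_jp_jb_j(\tau)=0,\label{eq:b}\\
\sum_{\tau,j}p_jb_j(\tau)^2\le M,\qquad\sum_{\tau,j}p_j|b_j(\tau)|\le2M.\label{eq:bnorm}
\end{gather}
\end{lemma}

\begin{proof}
Let $k_0=1/|p|^2$, and let $\Pi=I-k_0pp^\top$ be the orthogonal projection onto $p^\perp$. Put $\Lambda=\Pi P\Pi$ and $h=\Pi\one=\one-k_0p$. On $p^\perp$ the eigenvalues of $\Lambda$ lie in $(0,1]$. Define
$$b(\tau)=(I-\Lambda)^\tau h,\qquad k_{\tau+1}=h^\top\Lambda(I-\Lambda)^\tau h .$$
Then $b(\tau)\in p^\perp$, and $k_1\ge k_2\ge\cdots\ge0$. Also $\sum_{\tau\ge1}k_\tau=|h|^2=M-k_0$, and
$$k_1=h^\top Ph=k_0^2\sum_jp_j^3-1\le k_0 .$$
Next, $k_{\tau+1}=h^\top Pb(\tau)=-k_0p^\top Pb(\tau)$. Hence
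$$b(\tau+1)=b(\tau)-\Pi Pb(\tau)=(I-P)b(\tau)-k_{\tau+1}p,$$
which proves \eqref{eq:b}.

The first sum in \eqref{eq:bnorm} equals $\sum_\tau h^\top\Lambda(I-\Lambda)^{2\tau}h\le|h|^2\le M$. For the second, $\sum_\tau|b_j(\tau)|$ is finite because $b(\tau)$ decays geometrically. By \eqref{eq:b}, it is at most $1+p_jM+(1-p_j)\sum_\tau|b_j(\tau)|$. Thus $p_j\sum_\tau|b_j(\tau)|\le1+p_jM$, and we sum over $j$.
\end{proof}

\subsection{The Remainder}

Fix $T$. For a sequence $v=(v^s)$ of random vectors, let $\|v\|^2=\sum_{s=0}^{T-1}\E|v^s|^2$. Put
$$e^t=U^t-\sum_{\tau=0}^tk_\tau g^{t-\tau},\qquad\Xi^2=Z_0+\|z\|^2+T\sigma^2 .$$

\begin{lemma}\label{lem:rem}
Under the hypotheses of Theorem~\ref{thm:speeds}, $\|e\|^2\le8M\,\Xi^2$.
\end{lemma}

\begin{proof}
Let $\tilde y_j^s=y_j^{s-1}$, and let $\tilde z^s=\nabla f(x^{s-1})$. As $x^{-1}=x^0$, we have $\|\tilde z\|^2+T\sigma^2\le\Xi^2$. Let $z_j^s=\nabla f(x^{s-1}-\alpha\tilde y_j^s)$ be the gradient that worker $j$ would obtain if it finished at time $s$. All three vectors are $\calF_{s-1}$-measurable, and
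\begin{equation}\label{eq:zj}
|z_j^s-\tilde z^s|\le a|\tilde y_j^s| .
\end{equation}

We first bound the size of each worker's vectors. Let $X_j=(\|z_j\|^2+T\sigma^2)^{1/2}$. Summing
$$\E|y_j^s|^2\le(1-p_j)\E|y_j^{s-1}|^2+p_j(\E|z_j^s|^2+\sigma^2)$$
over $s<T$, and using $y_j^{-1}=0$, gives $\|\tilde y_j\|\le X_j$. By \eqref{eq:zj} and the triangle inequality, $X_j\le\Xi+aX_j$. Hence $X_j\le X:=\frac65\Xi$.

By \eqref{eq:b} and summation by parts,
$$e^t=\sum_{s=0}^t\sum_jb_j(t-s)\big(y_j^s-(1-p_j)y_j^{s-1}\big).$$
Let $\delta_j^s$ be the indicator of the event $i_s=j$. The update rule gives
$$y_j^s-(1-p_j)y_j^{s-1}=\Big[\delta_j^s\xi^s+(\delta_j^s-p_j)(z_j^s-\tilde y_j^s)\Big]+p_jz_j^s .$$
Write $e=e_1+e_2$, where $e_1$ collects the bracketed terms.

For fixed $t$, the summands of $e_1^t$ indexed by $s$ are martingale differences. The one indexed by $s$ has second moment at most $\sum_jp_jb_j(t-s)^2(\sigma^2+\E|z_j^s-\tilde y_j^s|^2)$. Also, $T\sigma^2+\|z_j-\tilde y_j\|^2\le4X^2$. Summing over $t$ and using \eqref{eq:bnorm} gives $\|e_1\|^2\le4MX^2$.

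Since $\sum_jp_jb_j(\tau)=0$, we may write
$$e_2^t=\sum_{\tau=0}^t\sum_jp_jb_j(\tau)\,(z_j^{t-\tau}-\tilde z^{t-\tau}).$$
By \eqref{eq:zj}, \eqref{eq:bnorm} and the triangle inequality, $\|e_2\|\le2MaX$. Altogether,
$$\|e\|\le2\sqrt M\,(1+a\sqrt M)X\le\tfrac{14}5\sqrt M\,\Xi .\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:speeds}}

As $k$ is non-increasing, $\sum_{\tau\le t}k_\tau g^{t-\tau}$ is a non-negative combination of the sums $\sum_{r=s}^tg^r$. So Lemma~\ref{lem:window} gives
$$\alpha\,\E\ip{z^t}{U^t-e^t}\le\sum_{\tau=0}^tk_\tau\Big(\Phi_{t-\tau}-\Phi_{t-\tau+1}+\frac{L\alpha^2}2S_{t-\tau}\Big).$$
Sum this over $t<T$. For each $\tau$, the terms in $\Phi$ telescope to at most $\Phi_0=\fc$. By \eqref{eq:B} and $B_0=0$, we have $\sum_{t<T}S_t\le\Xi^2$. Finally, $\alpha\|z\|\,\|e\|\le\frac1{4L}\|z\|^2+L\alpha^2\|e\|^2$. With Lemma~\ref{lem:rem}, these give
$$\alpha\sum_{t<T}I_t\le M\fc+\frac{\|z\|^2}{4L}+9ML\alpha^2\,\Xi^2 .$$
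Now sum \eqref{eq:Q}, and use $Q_T\ge0$ and Lemma~\ref{lem:C}:
$$\sum_{t<T}\Phi_t+\frac{\|z\|^2}{4L}\le\frac{\calR^2}{2\alpha}+M\fc+9ML\alpha^2\big(Z_0+\|z\|^2+T\sigma^2\big)+\frac\alpha2T\sigma^2 .$$
The hypothesis on $a$ says that $9ML\alpha^2\le\frac1{4L}$. So the terms in $\|z\|^2$ can be dropped, and $9ML\alpha^2Z_0\le\fc/2$. \qed

\section{ASGD with Stale Reads}\label{sect:stale}

We prove Theorem~\ref{thm:stale}. Let $J_s=q\G_s+9S_s$ for $s\ge0$, and let $J_s=0$ for $s<0$. Define
$$W_t=\sum_{s=t-q}^{t-1}J_s,\qquad A_t=\sum_{s=t-q}^{t-1}(s+q+1-t)J_s .$$
The account $A_t$, with its linearly decaying weights, is the one Cheung and Cole use for bounded overlap~\cite{CC}. It satisfies
\begin{equation}\label{eq:A}
A_{t+1}-A_t=qJ_t-W_t,\qquad A_t\le qW_t .
\end{equation}

\paragraph{Bounding the Read Error.}
Let $t_0=\max\{t-q,0\}$ and $N_r=\sum_{s=t_0}^{r-1}(y^s_{i_{s+1}}-g^s)$. This is a martingale, and $\E|N_t|^2\le\sum_{s=t_0}^{t-1}S_s$. Whatever $d_t$ is,
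$$|x^t-\hat x^t|\le\alpha\sum_{s=t_0}^{t-1}|g^s|+\alpha\Big(|N_t|+\max_{t_0\le r\le t}|N_r|\Big).$$
Doob's inequality gives $\E\max_r|N_r|^2\le4\E|N_t|^2$, so the term in parentheses has second moment at most $9\E|N_t|^2$. By the Cauchy--Schwarz inequality, $D_t\le2\alpha^2W_t$. Moreover,
$$2E_t\le2\alpha ML\sqrt{D_t\G_t}\le\tfrac14\alpha M\G_t+4\alpha ML^2D_t .$$

\paragraph{Paying for the Read Error.}
Add \eqref{eq:main} and \eqref{eq:energy}, and apply Lemma~\ref{lem:C}. The terms in $D_t$ total $\frac L2(1+8Ma)D_t\le16a\beta W_t$. So in one step $Q_t+K_t+2M\Phi_t$ grows by at most
$$-\Phi_t-\frac{Z_t}{2L}-\frac34\alpha M\G_t+2\beta S_t+16a\beta W_t+\alpha\sigma^2 .$$
Let
$$H_t=Q_t+K_t+2M\Phi_t+9\beta B_t+20a\beta A_t .$$
By \eqref{eq:A}, the last term grows by $20a\beta(q^2\G_t+9qS_t-W_t)$. Since $aq\le\frac1{30}$, $q\le M$ and $Ma^2\le\frac1{16}$,
$$20a\beta q^2=10\alpha M\Big(\frac{aq^2}M+a^2q^2\Big)\le\frac{\alpha M}2,\qquad180aq\beta\le6\beta,\qquad9\beta L=\frac92(a+Ma^2)\le\frac12 .$$
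Using \eqref{eq:B} for the term in $B_t$, we conclude that
$$H_{t+1}\le H_t-\Phi_t-\tfrac14Y_t-4a\beta W_t+11\beta\sigma^2 .$$
This proves the claim with $\rho=0$. If $f$ is $\mu$-strongly convex, then Lemma~\ref{lem:size} and \eqref{eq:A} give
$$H_t\le\Big(\frac2{\alpha\mu}+2M\Big)\Phi_t+15MY_t+20Ma\beta W_t .$$
Hence $\rho H_t\le\frac12\Phi_t+\frac14Y_t+4a\beta W_t$, as required. As $A_0=0$, the potential $H_0$ is bounded as in Section~\ref{sect:equal}. \qed

\section{Lower Bounds}\label{sect:lower}

We prove Theorem~\ref{thm:lower}. In this section $p$ denotes the number $1/M$.

\paragraph{The Threshold.}
For $f(x)=\frac L2x^2$ and $\sigma=0$, inequality \eqref{eq:drop} is an equality, and $C_t=Z_t/L=2\Phi_t$. So the potential \eqref{eq:H} satisfies
$$H_{t+1}=H_t+2(\theta-1)\Phi_t .$$
If $a\ge a_M$, then $\theta\ge1$, and so $H_t\ge H_0$. For either start, $H_0>0$, since $x^0\ne0$ or $B_0>0$.

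By \eqref{eq:B}, $B_{t+1}=(1-p)(B_t+2L\Phi_t)$. Also, $\E|u^t|^2\le MB_t$. Consequently, $H_t$ is bounded if $\Phi_t$ is bounded, and $H_t\to0$ if $\Phi_t\to0$. Thus $\Phi_t$ cannot tend to $0$. If $\theta>1$ and $\Phi_t$ were bounded, then $\sum_t\Phi_t$ would be finite, contradicting what we have just shown. This proves part (i).

\paragraph{The Mean Iterate.}
For the other two parts, take $f(x)=\frac\lambda2x^2$, the staggered start, and $d_t=\min\{q,t\}$ with $q\ge0$. Let $\gamma=\alpha\lambda$ and $m_t=\E x^t$, with $m_t=\xc$ for $t\le0$. Let $v_t=m_{t+1}-m_t=-\alpha\E g^t$. The update rule gives $v_t=(1-p)v_{t-1}-\gamma p\,m_{t-q}$ for $t\ge 0$, with $v_{-1}=0$. Hence
$$\sum_{t\ge0}v_t\omega^t=-\frac{\gamma p\,\xc}{\chi(\omega)},\qquad\text{where}\quad\chi(\omega)=(1-\omega)\big(1-(1-p)\omega\big)+\gamma p\,\omega^{q+1}.$$
The numerator is a non-zero constant. So every zero $\omega$ of $\chi$ satisfies $\limsup_t|m_t|^{1/t}\ge1/|\omega|$. Also, $\Phi_t\ge\frac\lambda2m_t^2$.

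\paragraph{The Rate.}
In part (ii) the two coordinates evolve separately. If $a\ge a_M$, the claim follows from part (i). Otherwise, take $q=0$ and $\lambda=\mu$, so that $\gamma<2/(\sqrt M\kappa)$. The reciprocals of the zeros of $\chi$ are the non-zero roots of
$$\psi(r)=(r-1)(r-1+p)+\gamma pr .$$
The two roots have product $1-p$, so one has modulus at least $1-p$. If $\gamma\le p/4$, then $\psi(1-2\gamma)=\gamma(4\gamma-p-2\gamma p)<0<\psi(1)$, so there is a root above $1-2\gamma$. In either case some root has modulus at least $1-\min\{p,4\gamma\}$. Squaring proves part (ii).

\paragraph{Stale Reads.}
Take $\lambda=L$ and $q\ge1$. Then $\chi$ has $q+1$ zeros $\omega_k$, none of them equal to $1$. If all satisfy $|\omega_k|\ge1$, then $\mathrm{Re}\,\frac1{1-\omega_k}\le\frac12$ for each $k$, and so
$$q+1-\frac1a=\frac{\chi'(1)}{\chi(1)}=\sum_k\frac1{1-\omega_k}\le\frac{q+1}2 .$$
This forces $a\le2/(q+1)$. For larger $a$ there is a zero inside the unit disc, which proves part (iii). \qed

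\section{Discussion}

A common rule of thumb is to divide the step size by the average delay. Our results show that the average is not the deciding quantity. An average delay of $M$ costs a factor of $\sqrt M$ if the delays are memoryless, and a factor of $M$ if they are constant. Theorem~\ref{thm:stale} interpolates between the two.

Our lower bounds concern the plain method with a constant step size. A method that interrupts workers, or discards stale gradients, can exploit the occasional very fast computation directly, and we make no claim of optimality against such methods. The lower bounds also concern the expected objective value, so almost sure convergence may persist above $a_M$.

Two questions remain. We have determined the worst-case threshold over all speeds only to within a constant factor. It would also be interesting to know which other distributions of computation times admit step sizes much larger than $1/(LM)$.

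\appendix
\section{Some Basic Lemmas and Facts}

We use the following standard inequalities~\cite[Theorem 2.1.5]{Nesterov}. If $f$ is convex and $\nabla f$ is $L$-Lipschitz, then for all $x,x'$,
\begin{equation}\label{eq:sandwich}
\frac1{2L}|\nabla f(x')-\nabla f(x)|^2~\le~f(x')-f(x)-\ip{\nabla f(x)}{x'-x}~\le~\frac L2|x'-x|^2 .
\end{equation}
All iterates are square-integrable by induction, so all our expectations are finite.

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Multiply the hypothesis by $(1-\rho)^{-(t+1)}$ and sum over $t<T$. The terms in $H$ telescope, and the weights sum to at least $\max\{T,(1-\rho)^{-T}\}$. Now apply Jensen's inequality. The claims for $\nu=0$ follow directly from the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
The vectors $x^t$, $u^t$ and $z^t$ are determined before $\xi^t$ is drawn. So $\E\ip{z^t}{u^t}=I_t-Z_t$ and $\E|y_{i_t}^t|^2=Z_t+\sigma_t^2$. Since $w^{t+1}=w^t-\alpha y^t_{i_t}$,
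$$Q_{t+1}-Q_t=-\E\ip{z^t}{x^t-\alpha u^t-x^*}+\tfrac\alpha2(Z_t+\sigma_t^2),$$
which is \eqref{eq:Q}. Next, $\E\sum_j|y_j^t|^2=B_t+Z_t+\sigma_t^2$. Removing the term $j=i_{t+1}$, whose mean is $S_t$, gives \eqref{eq:B}. Finally, $u^{t+1}=U^t-y^t_{i_{t+1}}$, and for equal speeds $U^t=Mg^t$. Hence
$$\E|u^{t+1}|^2=\E|U^t|^2-2M\G_t+S_t,\qquad\E|U^t|^2=\E|u^t|^2+2I_t-Z_t+\sigma_t^2,$$
which give \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
By \eqref{eq:sandwich},
$$\ip{z^t}{\hat x^t-x^*}\ge f(\hat x^t)+\tfrac1{2L}|z^t|^2,\qquad\ip{z^t}{x^t-\hat x^t}\ge f(x^t)-f(\hat x^t)-\tfrac L2|x^t-\hat x^t|^2 .$$
Adding these proves the first claim. Taking $x=x^*$ and $x'=x^t$ in \eqref{eq:sandwich} proves the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The upper bound in \eqref{eq:sandwich}, averaged over $i_{t+1}$, gives
$$\alpha\,\E\ip{\nabla f(x^t)}{g^t}\le\Phi_t-\Phi_{t+1}+\tfrac{L\alpha^2}2S_t,$$
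with equality for $f(x)=\frac L2|x|^2$. This is the case $s=t$.

For $s<t$, let $N=\alpha\sum_{r=s}^{t-1}(y^r_{i_{r+1}}-g^r)$, so that $\alpha\sum_{r=s}^{t-1}g^r=x^s-x^t-N$. The summands of $N$ are martingale differences. Hence $\E\ip{\nabla f(x^s)}N=0$ and $\E|N|^2\le\alpha^2\sum_{r=s}^{t-1}S_r$. Put $v=\nabla f(x^t)-\nabla f(x^s)$. By the lower bound in \eqref{eq:sandwich},
$$\E\ip{\nabla f(x^t)}{x^s-x^t-N}\le\Phi_s-\Phi_t-\tfrac1{2L}\E|v|^2-\E\ip vN\le\Phi_s-\Phi_t+\tfrac L2\E|N|^2 .$$
Adding the inequality for $g^t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Both $B_t$ and $\E|y_{i_t}^t|^2$ are at most $MS_t$. So $\beta B_t\le MY_t$. As $u^t=Mg^t-y_{i_t}^t$ and $\alpha\le2\beta$, we have $K_t\le\alpha M^2\G_t+\alpha MS_t\le2MY_t$. Finally, $Q_t\le\frac1\alpha\E|x^t-x^*|^2+\alpha\E|u^t|^2\le\frac2{\alpha\mu}\Phi_t+2K_t$.
\end{proof}

\begin{thebibliography}{99}\small
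\bibitem{ALY} J. An, J. Lu and L. Ying. Stochastic modified equations for the asynchronous stochastic gradient descent. \emph{Information and Inference}, 9(4), 2020.
\bibitem{ASS} Y. Arjevani, O. Shamir and N. Srebro. A tight convergence analysis for stochastic gradient descent with delayed updates. In \emph{ALT}, 2020.
\bibitem{AGK} A. Attia, O. Gaash and T. Koren. Faster stochastic optimization with arbitrary delays via asynchronous mini-batching. In \emph{ICML}, 2025.
\bibitem{BPT} K. B\"ackstr\"om, M. Papatriantafilou and P. Tsigas. MindTheStep-AsyncPSGD: Adaptive asynchronous parallel stochastic gradient descent. arXiv:1911.03444, 2019.
\bibitem{CC} Y. K. Cheung and R. Cole. A unified approach to analyzing asynchronous coordinate descent and tatonnement. arXiv preprint, December 2016.
\bibitem{DJGDN} S. Dutta, G. Joshi, S. Ghosh, P. Dube and P. Nagpurkar. Slow and stale gradients can win the race: Error-runtime trade-offs in distributed SGD. In \emph{AISTATS}, 2018.
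\bibitem{FJ} H. R. Feyzmahdavian and M. Johansson. Asynchronous iterations in optimization: New sequence results and sharper algorithmic guarantees. \emph{JMLR}, 24, 2023.
\bibitem{GFJ} E. Ghadimi, H. R. Feyzmahdavian and M. Johansson. Global convergence of the heavy-ball method for convex optimization. In \emph{ECC}, 2015.
\bibitem{GNHS} N. Giladi, M. Shpigel Nacson, E. Hoffer and D. Soudry. At stability's edge: How to adjust hyperparameters to preserve minima selection in asynchronous training of neural networks? In \emph{ICLR}, 2020.
\bibitem{KSJ} A. Koloskova, S. U. Stich and M. Jaggi. Sharper convergence guarantees for asynchronous SGD for distributed and federated learning. In \emph{NeurIPS}, 2022.
\bibitem{LRP} L. Lessard, B. Recht and A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optimization}, 26(1), 2016.
\bibitem{Mania} H. Mania, X. Pan, D. Papailiopoulos, B. Recht, K. Ramchandran and M. I. Jordan. Perturbed iterate analysis for asynchronous stochastic optimization. \emph{SIAM J. Optimization}, 27(4), 2017.
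\bibitem{MBEW} K. Mishchenko, F. Bach, M. Even and B. Woodworth. Asynchronous SGD beats minibatch SGD under arbitrary delays. In \emph{NeurIPS}, 2022.
\bibitem{MZHR} I. Mitliagkas, C. Zhang, S. Hadjis and C. R\'e. Asynchrony begets momentum, with an application to deep learning. In \emph{Allerton}, 2016. arXiv:1605.09774.
\bibitem{Nesterov} Yu. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Springer, 2004.
\bibitem{SK} S. U. Stich and S. P. Karimireddy. The error-feedback framework: SGD with delayed gradients. \emph{JMLR}, 21, 2020.
\bibitem{TBA} J. N. Tsitsiklis, D. P. Bertsekas and M. Athans. Distributed asynchronous deterministic and stochastic gradient optimization algorithms. \emph{IEEE Trans. Automatic Control}, 31(9), 1986.
\bibitem{TR} A. Tyurin and P. Richt\'arik. Optimal time complexities of parallel stochastic optimization methods under a fixed computation model. In \emph{NeurIPS}, 2023.
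\bibitem{YCP} S. Yu, W. Chen and H. V. Poor. Distributed stochastic gradient descent with staleness: A stochastic delay differential equation based framework. arXiv:2406.11159, 2024.
\bibitem{ZF} G. Zames and P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. \emph{SIAM J. Control}, 6(1), 1968.
\end{thebibliography}

\end{document}
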